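\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Ql{{\Q_\ell}}
\def\Zl{{\Z_\ell}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\M{{\mathcal M}}
\def\G{\Gamma}
\def\p{{\mathfrak p}}
\def\n{{\mathfrak n}}
\def\etabar{{\overline{\eta}}}
\def\Sp{{\mathrm{Sp}}}
\def\GSp{{\mathrm{GSp}}}
\def\nab{\mathrm{nab}}

\newcommand\id{\operatorname{id}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

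\begin{document}

\title[Sections of universal hyperelliptic curves]
{An elementary determination of the sections of universal hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a one-page proof of Watanabe's theorem that the only
sections of the universal $n$-pointed hyperelliptic curve are the marked points
and their conjugates. The proof uses the Riemann--Hurwitz formula and the Galois
group of the generic polynomial, and it works in every genus $g\geq 2$ over
every field of characteristic zero. We also give direct proofs of his two
companion results: the nonsplitting of the homotopy exact sequence in the
unpointed case, and the unipotent section conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic zero and integers $g\geq 2$ and $n\geq 0$.
Write $\cH_{g,n/k}$ for the moduli stack of smooth proper hyperelliptic curves
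of genus $g$ with $n$ distinct ordered points, and
$\cC_{\cH_{g,n/k}}\to\cH_{g,n/k}$ for its universal curve. The marked points
give the tautological sections $x_1,\dots,x_n$, and the hyperelliptic involution
$J$ gives $n$ more. The sections of the universal curve over $\M_{g,n}$ were
found analytically by Hubbard \cite{Hu} and by Earle and Kra \cite{EK}, and
later algebraically by Hain \cite{hain2}. Watanabe \cite[Thm.~1]{W} adapted
Hain's method to the hyperelliptic locus. He obtained the following theorem when
$g\geq3$ and some cyclotomic character $\chi_\ell:G_k\to\Z_\ell^\times$ has
infinite image. Our main purpose is to give an elementary proof, which needs
neither assumption.

\begin{bigtheorem}\label{one}
Let $k$ be any field of characteristic zero. If $g\geq 2$ and $n\geq0$, then
$\cC_{\cH_{g,n/k}}\to\cH_{g,n/k}$ has exactly $2n$ sections, namely
$x_1,\dots,x_n$ and $Jx_1,\dots,Jx_n$.
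\end{bigtheorem}

The other two theorems of \cite{W} concern fundamental groups. There, all three
theorems rest on one Lie algebra computation. To show that it can be dispensed
with altogether, we reprove these two as well. Let $C_\etabar$ be the fiber of
the universal curve over a geometric point $\etabar$, and let $\bar x$ be a
geometric point of $C_\etabar$. The next statement is \cite[Thm.~2]{W}, again
with the assumptions on $g$ and $\chi_\ell$ removed.

\begin{bigtheorem}\label{two}
Let $k$ be any field of characteristic zero. If $g\geq2$, then there is no
splitting of
$$1\to\pi_1(C_\etabar,\bar x)\to\pi_1(\cC_{\cH_{g/k}},\bar x)
\to\pi_1(\cH_{g/k},\etabar)\to1.$$
\end{bigtheorem}

Now let $\cP$ be the continuous unipotent completion of
$\pi_1(C_\etabar,\bar x)$ over $\Ql$. Pushing out the homotopy exact sequence of
$\cC_{\cH_{g,n/k}}\to\cH_{g,n/k}$ along $\pi_1(C_\etabar,\bar x)\to\cP(\Ql)$
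gives an extension
\begin{equation}\label{ext}
1\to\cP(\Ql)\to G\to\pi_1(\cH_{g,n/k},\etabar)\to1.
\end{equation}
Its continuous splittings, taken up to conjugation by $\cP(\Ql)$, form the set
$H^1_\nab(\pi_1(\cH_{g,n/k},\etabar),\cP)(\Ql)$. Number fields and finite
extensions of $\Q_p$ satisfy the hypothesis of the last theorem, so it contains
\cite[Thm.~3]{W}.

\begin{bigtheorem}\label{three}
Let $k$ be a field of characteristic zero for which $\chi_\ell$ has infinite
image. If $g\geq3$ and $n\geq0$, then the natural map from the set of sections
of $\cC_{\cH_{g,n/k}}\to\cH_{g,n/k}$ to
$H^1_\nab(\pi_1(\cH_{g,n/k},\etabar),\cP)(\Ql)$ is bijective.
\end{bigtheorem}

The proof of Theorem \ref{one} is contained in Section \ref{sec:sections} and
uses nothing from the other sections.

\section{A review of earlier approaches and an outline of the proofs}

Watanabe passes to the weighted completion of $\pi_1(\cH_{g,n/k})$ and
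classifies the sections of a surjection of graded Lie algebras down to weight
$-4$. This requires a simple connectivity theorem of Brendle, Margalit and
Putman, Borel's vanishing theorem, a homology computation of Tanaka, Hain's
presentation of the Lie algebra of the surface braid group, and computer
decompositions of symplectic representations. A further argument with
characteristic classes leads back to the sections of the curve.

A shorter, topological treatment is due to Chen \cite{Chen}. For $g\geq2$, she
shows that each continuous section of the universal hyperelliptic surface bundle
is homotopic to some $x_i$ or $Jx_i$. Her main step classifies the homomorphisms
from the pure surface braid group to the surface group, using the cohomology
ring of the configuration space. To obtain Theorem \ref{one} in this way, one
must still show that homotopic algebraic sections are equal.

Our proof of Theorem \ref{one} uses no fundamental groups and no cohomology. We
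start with the curve $C:y^2=f(t)$, where $f$ is the generic polynomial, and
adjoin the marked points one at a time. A point of $C$ over its own function
field is a map $C\to C$, so it is a constant or an automorphism. An automorphism
commutes with the Galois group of $f$, which forces it to be $\id$ or $J$. A
constant that comes from a section is fixed by $J$, and so would give a rational
root of $f$.

The dichotomy between constants and automorphisms is classical. The closest use
of it that we know is by Luo and Watanabe \cite[Thms.~1.1, 1.3]{LW2}, who
determine the points and the Galois sections of certain fixed curves $X$ over
$k(X^n)$. Their examples include hyperelliptic curves with exactly $2n$ such
points, for which they appeal to Zarhin's theorem \cite{Z} that a large Galois
group of $f$ excludes extra endomorphisms of the Jacobian. We need only an
elementary form of Zarhin's idea.

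For Theorem \ref{two}, we observe that a splitting would produce a
monodromy-invariant partition of the Weierstrass points into two sets of odd
size. The discrete analogue of this theorem is proved in \cite{Chen} by means of
a noncyclic finite subgroup.

The proof of Theorem \ref{three} borrows three ideas. The obstruction for $n=0$
is Watanabe's: it is the bracket attached to two commuting separating twists
\cite[\S6]{W}. We evaluate it by a positivity argument, and we replace the
appeal to Tanaka \cite{T} by linear algebra. For $n>0$, we recover a splitting
from its restriction to the surface braid group, as is done in \cite{Chen} and
\cite{LW1}. Finally, in place of weighted completion we use a single element
that acts on homology as a scalar. This is a known way to obtain weights; see
for example \cite{Litt}.

\section{The sections of the universal hyperelliptic curves}\label{sec:sections}

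By definition, a section $s$ of $\cC_{\cH_{g,n/k}}\to\cH_{g,n/k}$ assigns a
point $s(X;p_1,\dots,p_n)\in X(T)$ to each $n$-pointed hyperelliptic curve
$(X;p_1,\dots,p_n)$ of genus $g$ over a $k$-scheme $T$, compatibly with base
change and with isomorphisms.

\subsection{Adjoining one point}

\begin{lemma}\label{one point}
Let $F$ be a field of characteristic zero, and let $f\in F[t]$ be a separable
polynomial of degree $2g+2\geq6$ with Galois group $S_{2g+2}$. Let $C/F$ be the
smooth proper model of $y^2=f(t)$, and let $x\in C(F(C))$ be its generic point.
Then
$$C(F(C))=C(F)\cup\{x,Jx\}.$$
\end{lemma}

\begin{proof}
Every point of $C(F(C))$ is $\alpha(x)$ for an $F$-morphism $\alpha:C\to C$. If
$\alpha$ is constant, the point lies in $C(F)$. Otherwise the Riemann--Hurwitz
formula gives $2g-2\geq(2g-2)\deg\alpha$, so $\alpha$ is an automorphism. It
commutes with $J$, so it induces an $F$-automorphism $\bar\alpha$ of
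$C/J=\P^1$. This permutes the branch points, which are the roots of $f$. The
permutation commutes with the Galois group, and $S_{2g+2}$ has trivial center.
Hence $\bar\alpha$ fixes all $2g+2$ roots. Therefore $\bar\alpha=\id$ and
$\alpha\in\{\id,J\}$.
\end{proof}

\subsection{The generic pointed curve}

Let $K_0=k(e_0,\dots,e_{2g+1})$, where the $e_j$ are indeterminates, and let
$C/K_0$ be the smooth proper model of
$$y^2=f(t):=t^{2g+2}+e_{2g+1}t^{2g+1}+\dots+e_0.$$
The Galois group of $f$ over $K_0$ is $S_{2g+2}$. Define $K_i=K_{i-1}(C)$
inductively, and let $x_i=(t_i,y_i)\in C(K_i)$ be the generic point. As the
function field of the geometrically integral $K_0$-variety $C^i$, the field
$K_i$ is linearly disjoint from the splitting field of $f$. So $f$ still has
Galois group $S_{2g+2}$ over $K_i$, and $n$ applications of Lemma
\ref{one point} give
\begin{equation}\label{points}
C(K_n)=C(K_0)\cup\{x_1,Jx_1,\dots,x_n,Jx_n\}.
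\end{equation}

\begin{lemma}\label{dense}
A section $s$ is determined by the point $s(C;x_1,\dots,x_n)\in C(K_n)$.
\end{lemma}

\begin{proof}
The curve $C$ extends to a smooth family over the complement $B$ of the
discriminant in $\Spec k[e_0,\dots,e_{2g+1}]$. Let $B_n$ be the complement of
the diagonals in the $n$th fiber power of this family. It is an integral scheme
with function field $K_n$. The map $B_n\to\cH_{g,n/k}$ is surjective, because
every hyperelliptic curve over an algebraically closed extension of $k$ has a
monic equation of degree $2g+2$. Thus $\Spec K_n\to\cH_{g,n/k}$ has dense image.
The universal curve is representable and separated, so the locus where two
sections agree is a closed substack. The stack $\cH_{g,n/k}$ is smooth
\cite{AV}, hence reduced, so a dense closed substack is the whole stack.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
The $2n$ listed sections are distinct, since the points $(t_i,\pm y_i)$ are. Let
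$s$ be any section and put $z=s(C;x_1,\dots,x_n)$. By \eqref{points} and Lemma
\ref{dense}, it is enough to show that $z\notin C(K_0)$.

Let $\iota$ be the $K_0$-automorphism of $K_n$ that fixes every $t_i$ and sends
every $y_i$ to $-y_i$; for $n=0$ it is the identity. Since $s$ is compatible
with base change along $\iota$ and with the isomorphism $J$, we have
$$\iota(z)=s(C;Jx_1,\dots,Jx_n)=Jz.$$
If $z\in C(K_0)$, then $\iota(z)=z$, so $z$ is a fixed point of $J$. Its
$t$-coordinate is then a root of $f$ in $K_0$. This is impossible, since $f$ is
irreducible over $K_0$.
\end{proof}

\section{Hyperelliptic mapping class groups}\label{sec:mcg}

\subsection{A chain of Dehn twists}\label{chain}

A reference for the standard facts in this subsection is \cite{FM}. Let $\Sigma$
be a closed oriented surface of genus $g$ with fundamental group $\Pi$. Let
$\sigma$ be a hyperelliptic involution of $\Sigma$, with fixed point set $W$.
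The centralizer of $\sigma$ in the mapping class group is denoted by $\Delta_g$.
The Birman exact sequence restricts to
\begin{equation}\label{birman}
1\to\Pi\to\Delta_{g,1}\to\Delta_g\to1.
\end{equation}
Here $\Delta_{g,1}\subset\Aut\Pi$ consists of the automorphisms of the deck
group $\Pi$ induced by lifts of elements of $\Delta_g$ to the universal cover.

Place the points $w_1,\dots,w_{2g+2}$ of $W$ in cyclic order on a circle in the
sphere $\Sigma/\sigma$, and read indices modulo $2g+2$. The preimage of the arc
from $w_i$ to $w_{i+1}$ is a simple closed curve $\gamma_i$. The Dehn twist
$T_i$ about $\gamma_i$ is represented by a lift of the half twist about that
arc. This lift commutes with $\sigma$ and acts on $W$ as the transposition
$(w_i\ w_{i+1})$.

Let $v_i$ be the class of $\gamma_i$ in $H=H_1(\Sigma,\C)$. We choose the sign
of the intersection form so that $T_iu=u+\langle v_i,u\rangle v_i$. Call $j$
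\emph{distant} from $i$ if $j\notin\{i-1,i,i+1\}$.
\begin{enumerate}
\item[(a)] If $j$ is distant from $i$, then $T_iT_j=T_jT_i$ and
$\langle v_i,v_j\rangle=0$. Also, $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$ and
$\langle v_i,v_{i+1}\rangle=\pm1$.
\item[(b)] Any $2g$ consecutive $v_j$ form a basis of $H$. In particular, any
two of the $v_j$ are independent, and those with $j$ distant from $i$ form a
basis of $v_i^\perp$.
\item[(c)] The curves of odd index cut $\Sigma$ into two halves. Orienting them
as the boundary of one half, we have $v_1+v_3+\dots+v_{2g+1}=0$.
\item[(d)] The element $(T_iT_{i+1})^6$ is the Dehn twist about the boundary of
a regular neighborhood of $\gamma_i\cup\gamma_{i+1}$, which is a one-holed
torus. It acts trivially on $H$ and commutes with $T_j$ for $j\neq i-1,i+2$.
\end{enumerate}

\subsection{Lifting the hyperelliptic involution}

Let $N\subset\Delta_{g,1}$ be the preimage of $\langle\sigma\rangle$. It is the
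orbifold fundamental group of $\Sigma/\sigma$:
$$N=\langle c_1,\dots,c_{2g+2}\mid c_i^2=1,\ c_1\cdots c_{2g+2}=1\rangle,$$
where $c_i$ is the half-turn about a point above $w_i$. Thus
$N^{\mathrm{ab}}=\F_2^W/\langle(1,\dots,1)\rangle$, which we view as the set of
unordered partitions $\{E,W-E\}$ of $W$. The map
$N^{\mathrm{ab}}\to\langle\sigma\rangle$ is given by the parity of $|E|$. A lift
of $T_i$ conjugates a half-turn above $w$ to a half-turn above $T_i(w)$, and all
half-turns above one point are conjugate under $\Pi$. So every lift of $T_i$
acts on $N^{\mathrm{ab}}$ by the transposition $(w_i\ w_{i+1})$.

\begin{proof}[Proof of Theorem \ref{two}]
A splitting over $k$ restricts to a splitting over $\bar k$. Over $\bar k$, the
comparison theorem \cite{Noohi} identifies the sequence with the profinite
completion of \eqref{birman}. Suppose that
$s:\widehat\Delta_g\to\widehat\Delta_{g,1}$ splits it.

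The preimage of $\langle\sigma\rangle$ in $\widehat\Delta_{g,1}$ contains
$\widehat\Pi$ with index two. It is therefore $\widehat N$, whose abelianization
is the finite group $N^{\mathrm{ab}}$. The class of $s(\sigma)$ is a partition
$\{E,W-E\}$ into two sets of odd size. Now $s(T_i)$ commutes with $s(\sigma)$.
It also differs from a lift of $T_i$ to $\Delta_{g,1}$ by an element of
$\widehat\Pi$, which acts trivially on $N^{\mathrm{ab}}$. Hence the partition is
invariant under every $(w_i\ w_{i+1})$, and so under every permutation of $W$.
But both parts are nonempty and $|W|>2$, so exchanging a point of $E$ with a
point of $W-E$ changes the partition. This is a contradiction.
\end{proof}

\section{Dehn twists and derivations}\label{sec:twists}

In this section $g\geq3$, and $\p$ is the Lie algebra of the unipotent
completion of $\Pi$ over $\C$. Let $\p=\p_1\supset\p_2\supset\cdots$ be its
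lower central series, and put $L_m=\p_m/\p_{m+1}$. By \cite{Lab}, the graded Lie
algebra $L=\bigoplus L_m$ is the free Lie algebra on $H$ modulo the ideal
generated by $\theta=\sum_j[a_j,b_j]$, where $a_1,b_1,\dots,a_g,b_g$ is a
symplectic basis. In particular $L_2=\Lambda^2H/\C\theta$. By \cite{AK}, $L$ has
trivial center, and hence so does $\p$.

We will show that the outer action of $\Delta_g$ on $\p$ does not lift to an
action. The obstruction comes from the commuting twists
$$\omega_1=(T_1T_2)^6,\qquad\omega_2=(T_4T_5)^6.$$

\subsection{Crossed homomorphisms}

\begin{lemma}\label{cocycle}
Every crossed homomorphism $\psi:\Delta_g\to L_2$ vanishes on $\omega_1$ and
$\omega_2$.
\end{lemma}

\begin{proof}
Since $L_2$ is a direct summand of $\Lambda^2H$, we may regard $\psi$ as taking
values in $\Lambda^2H$. We must show that $\psi((T_iT_{i+1})^6)\in\C\theta$.
Identify $u\wedge v$ with the endomorphism
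$\langle u,\cdot\rangle v-\langle v,\cdot\rangle u$ of $H$. Then $\Lambda^2H$
becomes the space of endomorphisms $A$ with
$\langle Au,v\rangle=\langle u,Av\rangle$, the line $\C\theta$ becomes the
scalars, and
\begin{equation}\label{transvection}
(T_j-1)\cdot A=Av_j\wedge v_j.
\end{equation}

Put $A_i=\psi(T_i)$. If $j$ is distant from $i$, then
$\psi(T_iT_j)=\psi(T_jT_i)$ says that $A_iv_j\wedge v_j=A_jv_i\wedge v_i$. Hence
$$A_iv_j=m_{ij}v_i+n_{ij}v_j\quad\text{with}\quad m_{ij}=-m_{ji}.$$
If $j+1$ is also distant from $i$, then
$\langle A_iv_j,v_{j+1}\rangle=\langle v_j,A_iv_{j+1}\rangle$ gives
$n_{ij}=n_{i,j+1}$. We may therefore subtract a scalar from each $A_i$ to make
all $n_{ij}$ zero. By (b), $A_i$ then maps $v_i^\perp$ into $\C v_i$, and we
write $A_iv_i=m_{ii}v_i$. Applying $A_i$ to the relation (c) gives
$\sum_{j\text{ odd}}m_{ij}=0$ for each odd $i$. Summing over $i$, we obtain
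\begin{equation}\label{sum}
m_{11}+m_{33}+\dots+m_{2g+1,2g+1}=0.
\end{equation}

Next, consider the linear form
$$\nu_i(A)=\frac{\langle Av_i,v_{i+1}\rangle}{\langle v_i,v_{i+1}\rangle}
-\frac{\langle Av_{i+3},v_{i+4}\rangle}{\langle v_{i+3},v_{i+4}\rangle}.$$
It kills the scalars. It is invariant under $T_i$ and $T_{i+1}$, since these fix
$v_i\wedge v_{i+1}$, $v_{i+3}$ and $v_{i+4}$. So $\nu_i\circ\psi$ is a
homomorphism on the group generated by $T_i$ and $T_{i+1}$. Its values on the
generators are $m_{ii}$ and $m_{i+1,i+1}$, and these are equal by the braid
relation. As this holds for every $i$, \eqref{sum} shows that all $m_{ii}$
vanish.

It follows that $A=\psi((T_iT_{i+1})^6)$ satisfies $\nu_i(A)=0$. By (d) and
\eqref{transvection}, $v_j$ is an eigenvector of $A$ for $j\neq i-1,i+2$. Two
eigenvectors of $A$ with nonzero intersection number have the same eigenvalue.
Thus $A$ is a scalar on the span of $v_i,v_{i+1}$, and also on the complementary
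span of $v_{i+3},\dots,v_{i+2g}$. The two scalars agree because $\nu_i(A)=0$.
\end{proof}

\subsection{The derivations of a commuting pair of Dehn twists}

Let $\alpha$ be an automorphism of $\p$ that is the identity modulo $\p_3$. Then
$\alpha-1$ maps $\p_m$ into $\p_{m+2}$ and induces a derivation $d(\alpha)$ of
$L$ of degree two. We regard such derivations as elements of $\Hom(H,L_3)$. We
have $d(\alpha\alpha')=d(\alpha)+d(\alpha')$, and commuting automorphisms give
commuting derivations. If $\alpha=\exp(\ad u)$ is inner, then $u\in\p_2$ because
$L$ has trivial center, and so $d(\alpha)\in\ad L_2$.

Let $U_1$ be the span of $v_1,v_2$, and $U_2$ the span of $v_4,v_5$. Choose the
symplectic basis so that $a_i,b_i$ span $U_i$ for $i=1,2$, and put
$\theta_i=[a_i,b_i]$. In a suitable standard presentation of $\Pi$, the twist
$\omega_i^{\pm1}$ conjugates the two generators of its one-holed torus by their
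commutator and fixes the other generators. So the outer class of $\omega_i$
contains an automorphism $\Omega_i$ of $\Pi$ with $d(\Omega_i)=\pm\delta_i$,
where
$$\delta_i(u)=[\theta_i,u]\ \text{ for }u\in U_i,\qquad
\delta_i(u)=0\ \text{ for }u\in U_i^\perp.$$

\begin{lemma}\label{bracket}
There is an $\Sp(H)$-equivariant projection $q:\Hom(H,L_3)\to\ad L_2$ such that
the derivations $\xi_i=\delta_i-q(\delta_i)$ satisfy $[\xi_1,\xi_2]\neq0$. In
particular, $\delta_1\notin\ad L_2$.
\end{lemma}

\begin{proof}
Give $\C^3$ the cross product, and let $\mathbf i,\mathbf j,\mathbf k$ be its
standard basis. Send
$$(a_1,b_1)\mapsto(\mathbf j,\mathbf k),\qquad
(a_2,b_2)\mapsto(\mathbf k,\mathbf i),\qquad
(a_3,b_3)\mapsto(\mathbf k,\mathbf j-\mathbf i),$$
and send the remaining basis vectors to $0$. This kills $\theta$, so it defines
a Lie algebra homomorphism $L\to\C^3$, with $\theta_1\mapsto\mathbf i$ and
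$\theta_2\mapsto\mathbf j$. It shows that $\delta_i(a_i)\neq0$ and
$\ad[\theta_1,\theta_2]\neq0$.

Make the symplectic basis orthonormal for a Hermitian product on $H$. The
unitary elements of $\Sp(H)$ form a compact Zariski-dense subgroup. Choose a
Hermitian product on $L_3$ invariant under this subgroup, and give $\Hom(H,L_3)$
the invariant product
$$(D,D')=\sum_j\big((Da_j,D'a_j)+(Db_j,D'b_j)\big).$$
The orthogonal projection $q$ onto $\ad L_2$ is then $\Sp(H)$-equivariant. The
group $\Sp(U_i)\times\Sp(U_i^\perp)$ fixes $\delta_i$, and its invariants in
$L_2$ are spanned by $\theta_i$. So $q(\delta_i)=\kappa_i\ad\theta_i$ for some
$\kappa_i\in\C$. We have $\kappa_i\neq0$, since
$$(\delta_i,\ad\theta_i)=(\delta_i,\delta_i)>0.$$
Finally, the definition of $\delta_i$ gives $\delta_i(\theta_j)=0$ for
$i,j\in\{1,2\}$, and $\delta_1\delta_2=\delta_2\delta_1=0$ on $H$. Therefore
$[\xi_1,\xi_2]=\kappa_1\kappa_2\ad[\theta_1,\theta_2]\neq0$.
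\end{proof}

\begin{proposition}\label{no lift}
If $g\geq3$, then $\Delta_g\to\Out\p$ does not lift to a homomorphism
$\rho:\Delta_g\to\Aut\p$.
\end{proposition}

\begin{proof}
Suppose that $\rho$ exists. The involution $\rho(\sigma)$ acts on $L_m$ by
$(-1)^m$. Its eigenspaces $\n^+$ and $\n^-$ on $\p/\p_4$ are $\Delta_g$-modules,
because $\sigma$ is central. We have $\n^+\cong L_2$ and an exact sequence
$$0\to L_3\to\n^-\to H\to0.$$
Choose a linear section $e:H\to\n^-$. Then
$\tau(h)=\rho(h)\circ e\circ h^{-1}-e$ defines a crossed homomorphism
$\tau:\Delta_g\to\Hom(H,L_3)$.

The twist $\omega_i$ acts trivially on $H$ and on $\n^+$. Thus $\rho(\omega_i)$
is the identity modulo $\p_3$, and $d(\rho(\omega_i))=\tau(\omega_i)$. Since
$\rho(\omega_i)$ and $\Omega_i$ differ by an inner automorphism,
$\tau(\omega_i)$ lies in $\pm\delta_i+\ad L_2$. Lemma \ref{cocycle}, applied to
$q\circ\tau$, gives $q(\tau(\omega_i))=0$. Hence $d(\rho(\omega_i))=\pm\xi_i$.
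But $\rho(\omega_1)$ and $\rho(\omega_2)$ commute, whereas $\xi_1$ and $\xi_2$
do not.
\end{proof}

\begin{remark}
Choosing a field embedding $\Ql\to\C$, we see that Proposition \ref{no lift} and
the statement $\delta_1\notin\ad L_2$ also hold over $\Ql$.
\end{remark}

\section{Non-abelian cohomology of $\pi_1(\cH_{g,n/k})$}

Assume the hypotheses of Theorem \ref{three}. From now on $H$, $\p$ and $L$ are
taken over $\Ql$. Put $\G=\pi_1(\cH_{g,n/k},\etabar)$, $P=\cP(\Ql)$ and
$P_m=\exp\p_m$.

\subsection{Restriction to the surface braid group}

Since $P$ has trivial center, conjugation identifies the group $G$ of
\eqref{ext} with $\Aut\cP\times_{\Out\cP}\G$. A continuous splitting is
therefore determined by the homomorphism $\rho:\G\to\Aut\cP$ that it induces,
and we refer to $\rho$ itself as a splitting.

Let $\pi_{g,n}$ be the kernel of the surjection $\G\to\pi_1(\cH_{g/k})$. It is
the profinite completion of the pure braid group of $\Sigma$ on $n$ strands. The
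$n$ projections identify the first homology of this braid group over $\Ql$ with
$H^n$ \cite[\S2]{hain0}, and $\G$ acts diagonally on it. The universal curve is
pulled back from $\cH_{g/k}$, so the preimage of $\pi_{g,n}$ in $G$ is
$P\times\pi_{g,n}$. A splitting $\rho$ thus gives a continuous homomorphism
$\phi:\pi_{g,n}\to P$ with $\rho(p)=\Ad\phi(p)$, and
\begin{equation}\label{equivariance}
\phi(hph^{-1})=\rho(h)(\phi(p))\qquad(h\in\G,\ p\in\pi_{g,n}).
\end{equation}
In particular, if $\phi$ has Zariski-dense image, then it determines $\rho$.

By A'Campo \cite{AC}, the image of $\Delta_g$ in $\Sp_{2g}(\Z)$ has finite
index. The similitude character of $\G$ is $\chi_\ell$, whose image is closed
and infinite, hence open. So the image of $\G$ in $\GSp_{2g}(\Zl)$ has finite
index. By \eqref{equivariance} and Schur's lemma, the map $H^n\to P/P_2=H$
induced by $\phi$ has the form
$$(u_1,\dots,u_n)\mapsto\lambda_1u_1+\dots+\lambda_nu_n,\qquad\lambda_i\in\Ql.$$
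This map depends only on the conjugacy class of $\rho$. For the section $x_i$ it
is the $i$th projection, and for $Jx_i$ it is minus that projection.

\subsection{An element with scalar monodromy}

Since the monodromy group has finite index, some $\gamma\in\G$ acts on $H$ as a
scalar $r\in\Z_\ell^\times$ of infinite order. Fix $\beta\in\Aut\cP$ in the
outer class of $\gamma$. It acts on $L_m$ by $r^m$. Call a splitting
\emph{normalized} if $\rho(\gamma)=\beta$.

\begin{lemma}\label{weights}
\leavevmode
\begin{enumerate}
\item Every splitting is conjugate under $P$ to a normalized one.
\item Let $\phi,\phi':\pi_{g,n}\to P$ be continuous homomorphisms that
intertwine conjugation by $\gamma$ with $\beta$. If they agree modulo $P_2$,
then they are equal.
\item For each $\lambda\in\Q_\ell^\times$, there is an automorphism
$\mu_\lambda$ of $\cP$ that commutes with $\beta$ and acts on each $L_m$ by
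$\lambda^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\rho(\gamma)=\Ad(w)\beta$ for some $w\in P$, and
$\Ad(u)\beta\Ad(u)^{-1}=\Ad(u\beta(u)^{-1})\beta$. The equation
$u\beta(u)^{-1}=w$ can be solved successively modulo each $P_m$, because
$1-\beta$ is invertible on each $L_m$.

(2) Suppose that they agree modulo $P_m$, where $m\geq2$. Then
$p\mapsto\phi(p)^{-1}\phi'(p)$ defines a homomorphism to $P_m/P_{m+1}=L_m$, and
hence a linear map $H^n\to L_m$. This map intertwines the scalars $r$ and $r^m$,
so it is zero. Thus $\phi$ and $\phi'$ agree modulo $P_{m+1}$.

(3) The $r^m$ are distinct, so $\p$ is the product of the $r^m$-eigenspaces of
$\beta$, and this is a Lie algebra grading. Let $\mu_\lambda$ act on the $m$th
factor by $\lambda^m$.
\end{proof}

\subsection{Proof of Theorem \ref{three}}

By Theorem \ref{one}, the sections of the universal curve are the $x_i$ and the
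$Jx_i$. Their classes are distinct, since they give different maps $H^n\to H$.
It remains to show that a normalized splitting $\rho$ lies in one of these
classes. Let $\phi$ and $\lambda_1,\dots,\lambda_n$ be attached to $\rho$ as
above.

First, some $\lambda_i$ is nonzero. Otherwise $\phi$ is trivial by Lemma
\ref{weights}(2), so $\rho$ factors through $\pi_1(\cH_{g/k})$. Its restriction
to $\Delta_g$ then contradicts Proposition \ref{no lift}. In particular, there
is no splitting when $n=0$.

Secondly, only one $\lambda_i$ is nonzero. For $i\neq j$, move the $i$th and the
$j$th marked points around disjoint simple loops that avoid the other marked
points and have independent homology classes $u$ and $v$. These two braids
commute, so $\lambda_i\lambda_j[u,v]=0$ in $L_2$. Since
$u\wedge v\notin\Ql\theta$, we get $\lambda_i\lambda_j=0$.

Thirdly, the nonzero coefficient $\lambda=\lambda_i$ is $\pm1$. Let $\rho_i$ be
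a normalized splitting in the class of $x_i$. Its homomorphism $\phi_i$ is
conjugate to the one induced by the $i$th projection, so it has Zariski-dense
image. Lemma \ref{weights}(2) gives $\phi=\mu_\lambda\circ\phi_i$, and then
\eqref{equivariance} gives
$$\rho(h)=\mu_\lambda\,\rho_i(h)\,\mu_\lambda^{-1}\qquad(h\in\G).$$
Take $h$ above $\omega_1$. Both $\rho(h)$ and $\rho_i(h)$ lie in the outer class
of $\Omega_1$, so $\mu_\lambda\Omega_1\mu_\lambda^{-1}\Omega_1^{-1}$ is inner.
Applying $d$, we find that $(\lambda^2-1)\delta_1\in\ad L_2$. Hence
$\lambda^2=1$ by Lemma \ref{bracket}.

Finally, let $\rho'$ be a normalized splitting in the class of $x_i$ if
$\lambda=1$, and in the class of $Jx_i$ if $\lambda=-1$. Its homomorphism
$\phi'$ equals $\phi$ by Lemma \ref{weights}(2). As $\phi$ has Zariski-dense
image, \eqref{equivariance} gives $\rho=\rho'$. \qed

\begin{thebibliography}{99}

\bibitem{AC}
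N.~A'Campo:
{\em Tresses, monodromie et le groupe symplectique},
Comment. Math. Helv. 54 (1979), 318--327.

\bibitem{AV}
A.~Arsie and A.~Vistoli:
{\em Stacks of cyclic covers of projective spaces},
Compos. Math. 140 (2004), 647--666.

\bibitem{AK}
M.~Asada and M.~Kaneko:
{\em On the automorphism group of some pro-$\ell$ fundamental groups},
Adv. Stud. Pure Math. 12 (1987), 137--159.

\bibitem{Chen}
L.~Chen:
{\em The universal $n$-pointed surface bundle only has $n$ sections},
arXiv:1611.04624.

\bibitem{EK}
C.~Earle and I.~Kra:
{\em On sections of some holomorphic families of closed Riemann surfaces},
Acta Math. 137 (1976), 49--79.

\bibitem{FM}
B.~Farb and D.~Margalit:
{\em A primer on mapping class groups},
Princeton Math. Ser. 49, Princeton University Press, 2012.

\bibitem{hain0}
R.~Hain:
{\em Infinitesimal presentations of the Torelli groups},
J. Amer. Math. Soc. 10 (1997), 597--651.

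\bibitem{hain2}
R.~Hain:
{\em Rational points of universal curves},
J. Amer. Math. Soc. 24 (2011), 709--769.

\bibitem{Hu}
J.~Hubbard:
{\em Sur la non-existence de sections analytiques \`a la courbe universelle de
Teichm\"uller}, C. R. Acad. Sci. Paris S\'er. A-B 274 (1972), A978--A979.

\bibitem{Lab}
J.~Labute:
{\em On the descending central series of groups with a single defining
relation}, J. Algebra 14 (1970), 16--23.

\bibitem{Litt}
D.~Litt:
{\em Arithmetic representations of fundamental groups I},
Invent. Math. 214 (2018), 605--639.

\bibitem{LW1}
M.~Luo and T.~Watanabe:
{\em The section conjecture for generic pointed curves},
arXiv:2610.24986.

\bibitem{LW2}
M.~Luo and T.~Watanabe:
{\em The section conjecture over function fields of powers of curves},
arXiv:2612.41407.

\bibitem{Noohi}
B.~Noohi:
{\em Foundations of topological stacks I}, arXiv:math/0503247.

\bibitem{T}
A.~Tanaka:
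{\em The first homology group of the hyperelliptic mapping class group with
twisted coefficients}, Topology Appl. 115 (2001), 19--42.

\bibitem{W}
T.~Watanabe:
{\em On the sections of universal hyperelliptic curves}, arXiv:1609.04124.

\bibitem{Z}
Yu.~Zarhin:
{\em Hyperelliptic Jacobians without complex multiplication},
Math. Res. Lett. 7 (2000), 123--132.

\end{thebibliography}

\end{document}
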